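# Witten's volume formula for surfaces with boundary, from one Gram determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heusener and Porti proved that the Reidemeister torsion volume form on the character variety of a surface with boundary is the product of the symplectic volume form and one form for each boundary circle. We prove this by computing the determinant of one non-symmetric bilinear form in two bases. The argument is linear algebra at a single representation. It applies to every orthogonal local system without invariant vectors, with arbitrary boundary holonomy.

## 1. Introduction

### The theorem

Let $S$ be a compact, connected, oriented surface of genus $g$ with $m\ge 0$ boundary circles $\partial_1,\dots,\partial_m$ and $\chi(S)<0$. Let $\pi=\pi_1(S)$ act on a complex vector space $V$ of dimension $d$, preserving a nondegenerate symmetric bilinear form $B$. Put
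$$H=\ker\big(H^1(S;V)\to H^1(\partial S;V)\big),\qquad r_j=\dim H^0(\partial_j;V).$$
We compare three forms, whose definitions are recalled in §2: the torsion volume form $\Omega$ on $H^1(S;V)$, the Atiyah–Bott–Goldman form $\omega$ on $H$, and the peripheral volume form $\nu_j$ on $H^1(\partial_j;V)$.

**Theorem.** *Suppose $V^\pi=0$. Then $H^2(S;V)=0$, the map $H^1(S;V)\to H^1(\partial S;V)$ is onto, $\omega$ is nondegenerate, and*
$$\Omega=\pm\frac{\omega^n}{n!}\wedge\nu_1\wedge\dots\wedge\nu_m,\qquad 2n=\dim H=-\chi(S)\,d-\sum_j r_j .$$

In the wedge product, the $\nu_j$ are pulled back to $H^1(S;V)$ and $\omega$ is extended arbitrarily. The product does not depend on the extension.

The main theorem of Heusener and Porti [HP, Theorem 1.3; Theorem 3 of the arXiv version] is the case $m\geq1$ and $V=\mathfrak g$. There $\pi$ acts through a good, $\partial$-regular representation $\rho$ into a simply connected complex semisimple group $G$. A good representation has finite centralizer, so $V^\pi=0$, and $\partial$-regularity says that $r_j=\operatorname{rank}G$ for all $j$. The spaces $H^1(S;V)$ and $H$ are the tangent spaces at $[\rho]$ to the character variety and the relative character variety.

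### Previous proofs

For compact groups the formula is due to Witten [Wi]; see also Bismut and Labourie [BL, Theorem 5.40]. Naef and Safronov [NS] refine the closed case to derived stacks and determine the sign, which we do not address.

The simplest proof I know of the full complex statement with boundary is that of [HP], which follows Witten. It has three steps.

1. Prove Franz–Milnor duality for the non-acyclic torsions of $S$ and $(S,\partial S)$, using dual cell decompositions.
2. Apply Milnor's product formula to the exact sequence of the pair. This gives the square of the formula up to sign, so the formula itself is known only up to a fourth root of unity.
3. Remove the possible factor $\sqrt{-1}$. This uses a positivity lemma on the compact real form, proved with the Weyl function, and connectedness of the space of good $\partial$-regular representations.

For compact groups there are also approaches without torsion. Alekseev, Meinrenken and Woodward [AMW] construct Liouville measures on quasi-Hamiltonian spaces using Clifford algebras. King and Sengupta [KS] and Sengupta [Se] compute directly in standard generators, relating the determinant of $\omega$ to the Jacobians of the orbit map and the relator map. I cite the last two papers from memory, and claim no priority for the idea of such a direct comparison.

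### What is new

The contribution is a proof of the full theorem that needs none of steps 1–3, and no Lie theory or Clifford algebra.

We take the usual cup-product formula for $\omega$ [Go, GHJW], but we neither antisymmetrize it nor impose the surface relation on the cocycles. This gives a bilinear form $L$ on a larger space. In a basis adapted to the generators of $\pi$, the form $L$ is block triangular. Each handle contributes $1$ to its determinant, and each boundary circle contributes the normalizing factor of $\nu_j^2$. In a basis adapted to cohomology, its determinant is that of $\omega$. Comparing the two gives the squared formula with its exact sign.

Closed surfaces, and boundary holonomies that are not semisimple or not regular, need no separate determinant computation. The proof occupies §§2–4. Section 5 is a complement that computes $\nu$ explicitly for every simply connected $G$.

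## 2. The three forms

Bold letters denote ordered lists of vectors. For a bilinear form $\beta$, we write $\beta(\mathbf x,\mathbf x')$ for the matrix $(\beta(x_i,x_k'))$. Fix an orthonormal basis $\mathbf e$ of $V$. Let $\operatorname{vol}$ denote the determinant with respect to $\mathbf e$, or with respect to the product basis in a power of $V$.

Choose a standard presentation
$$\pi=\langle a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_m\mid R\rangle,\qquad R=f_1\cdots f_{g+m},$$
where $f_i=a_ib_ia_i^{-1}b_i^{-1}$ for $i\le g$, and $f_{g+j}=c_j$ represents the oriented circle $\partial_j$. Let $F$ be the free group on these generators, acting on $V$ through $\pi$.

Let $C$ be the space of cocycles on $F$, that is, maps $z\colon F\to V$ with
$$z(\gamma\eta)=z(\gamma)+\gamma z(\eta).$$
They satisfy $z(\gamma^{-1})=-\gamma^{-1}z(\gamma)$. Evaluation on the generators identifies $C$ with $V^{2g+m}$.

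### The torsion form

The cochain complex of the presentation is
$$V\xrightarrow{\ \delta\ }C\xrightarrow{\ \mu\ }V,\qquad (\delta x)(\gamma)=x-\gamma x,\qquad \mu z=z(R).$$
Thus $H^1(S;V)=\ker\mu/\delta V$. The hypothesis $V^\pi=0$ says that $\delta$ is injective, and we will see that $\mu$ is onto. Choose a list $\mathbf s$ in $C$ with $\mu\mathbf s=\mathbf e$. If $\mathbf z$ represents a basis of $H^1(S;V)$, the torsion is by definition
$$\Omega(\mathbf z)=\pm\operatorname{vol}(\delta\mathbf e,\mathbf z,\mathbf s).\tag{1}$$

This does not depend on $\mathbf s$. If $m\ge1$, one may take $\mathbf s$ to vanish on all generators but $c_m$. Then (1) becomes the torsion of the wedge of circles on the remaining generators, which is the form $\Omega_{\pi_1(S)}$ of [HP, §3.1].

### The symplectic form

For $h,h'\in H$, lift $h$ to $\tilde h\in H^1(S,\partial S;V)$. Then $\omega(h,h')$ is the duality pairing
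$$\omega(h,h')=\langle\tilde h\cup h',[S,\partial S]\rangle,$$
with coefficients paired by $B$. It is skew by graded commutativity of the cup product. Its overall sign convention does not affect the theorem.

### The peripheral form

For a circle with holonomy $c$, we have $H^0=U$ and $H^1=V/W$, where
$$U=\ker(1-c),\qquad W=(1-c)V.$$
Since $c$ preserves $B$, we have $U\perp W$.

Extend a basis $\mathbf u$ of $U$ to a basis $(\mathbf u,\mathbf y)$ of $V$. Then $\mathbf w=(1-c)\mathbf y$ is a basis of $W$. Let $\mathbf v$ represent a basis of $V/W$. By definition [HP, §4.3], $\nu(\mathbf v)^2$ is the sign-refined torsion of the circle times the duality pairing:
$$\nu(\mathbf v)^2=\frac{\operatorname{vol}(\mathbf v,\mathbf w)}{\operatorname{vol}(\mathbf u,\mathbf y)}\,\det B(\mathbf u,\mathbf v).\tag{2}$$

To match conventions, put $r=\dim U$. With one vertex and one edge, the sign-refined torsion of [HP, §4.2] is
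$$(-1)^{dr+d}\,\operatorname{vol}(\mathbf v,(c-1)\mathbf y)/\operatorname{vol}(\mathbf y,\mathbf u).$$
Replacing $c-1$ by $1-c$ and exchanging $\mathbf y$ with $\mathbf u$ contributes $(-1)^{(r+1)(d-r)}=(-1)^{dr+d}$. This leaves exactly the fraction in (2).

Since $B(\mathbf u,\mathbf w)=0$, the matrix of $B$ between the bases $(\mathbf u,\mathbf y)$ and $(\mathbf v,\mathbf w)$ is block triangular. Hence
$$\operatorname{vol}(\mathbf u,\mathbf y)\operatorname{vol}(\mathbf v,\mathbf w)=\det B(\mathbf u,\mathbf v)\,\det B(\mathbf y,\mathbf w).$$
So (2) can be rewritten as
$$\nu(\mathbf v)^2=\frac{\operatorname{vol}(\mathbf v,\mathbf w)^2}{D},\qquad D:=\det B(\mathbf y,\mathbf w)\ne0.\tag{3}$$
The matrix $B(\mathbf y,\mathbf w)$ represents the classical Wall form of the isometry $c$ [Wa]. We add a subscript $j$ to all these objects when $c=c_j$.

## 3. The bilinear form

Let
$$E=\{z\in C: z(c_j)\in W_j\text{ for all }j\}=V^{2g}\oplus W_1\oplus\dots\oplus W_m.$$
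Then
$$\delta V\subset E,\qquad C/E=H^1(\partial S;V),\qquad H=(E\cap\ker\mu)/\delta V.$$

We use bar notation: $(\gamma|\eta)$ is a triangle with boundary $(\gamma)+(\eta)-(\gamma\eta)$. The cup product of two cocycles is
$$(z\cup z')(\gamma|\eta)=B\big(z(\gamma),\gamma z'(\eta)\big)=-B\big(z(\gamma^{-1}),z'(\eta)\big).\tag{4}$$

Consider the following 2-chain in $F$:
$$\Sigma=\sum_{k=2}^{g+m}(f_1\cdots f_{k-1}\,|\,f_k)+\sum_{i=1}^g\Big((a_i|b_i)-(a_ib_ia_i^{-1}|a_i)-(f_i|b_i)\Big).$$
The boundary of the first sum telescopes to $\sum_{k\geq1}(f_k)-(R)$. The $i$-th term of the second sum has boundary $-(f_i)$. Therefore
$$\partial\Sigma=\sum_j(c_j)-(R).\tag{5}$$

For $z,z'\in E$, write $z(c_j)=(1-c_j)\xi_j$ and define
$$L(z,z')=(z\cup z')(\Sigma)+\sum_jB\big(\xi_j,z'(c_j)\big).\tag{6}$$
This does not depend on the choice of $\xi_j$, because $U_j\perp W_j$.

**Lemma 1.**

(a) *If $z,z'\in E\cap\ker\mu$, then $L(z,z')=\omega([z],[z'])$.*

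(b) *If $x\in V$ and $z\in E$, then $L(\delta x,z)=B(x,\mu z)=-L(z,\delta x)$.*

*Proof.* (a) This is the usual cochain formula for $\omega$ [Go, GHJW]. We recall its derivation.

Join each point of $S$ to the base point by a path. For the base point $o_j$ of $\partial_j$, use the path that defines $c_j$. Singular chains then map to bar chains of $\pi$, and $z,z'$ become singular cocycles. Since $z(c_j)=(1-c_j)\xi_j$, there is a 0-cochain $\xi$ with $\xi(o_j)=\xi_j$ such that $z+\mathrm d\xi$ vanishes on $\partial S$.

Let $\Sigma_S$ be a fundamental chain whose boundary is the sum of the loops $\partial_j$ based at $o_j$. Then
$$\omega([z],[z'])=\big((z+\mathrm d\xi)\cup z'\big)(\Sigma_S)=(z\cup z')(\Sigma_S)+(\xi\cup z')(\partial\Sigma_S).$$
The last term is $\sum_jB(\xi_j,z'(c_j))$.

It remains to replace $\Sigma_S$ by $\Sigma$. If $m\ge1$, their images in the normalized bar complex of $\pi$ have the same boundary, by (5). Since $\pi$ is free, $H_2(\pi;\mathbb Z)=0$, so the cocycle $z\cup z'$ takes the same value on both. If $m=0$, then $\Sigma$ is itself a triangulation of the standard $4g$-gon, with one extra degenerate side $R$. It therefore represents the fundamental class.

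(b) Put $\varphi(\gamma)=B(x,z(\gamma))$ and $\psi(\gamma)=B(z(\gamma),\gamma x)$. The cocycle rule and invariance of $B$ give
$$
\begin{aligned}
(\delta x\cup z)(\gamma|\eta)&=B\big(x,\gamma z(\eta)-z(\eta)\big)=-\varphi\big(\partial(\gamma|\eta)\big),\\
(z\cup\delta x)(\gamma|\eta)&=B\big(z(\gamma),\gamma x-\gamma\eta x\big)=\psi\big(\partial(\gamma|\eta)\big).
\end{aligned}
$$
Evaluate these on $\Sigma$ using (5). In both cases the terms at $c_j$ cancel the last sum in (6). In the first case this is because we may take $\xi_j=x$. In the second it is because
$$\psi(c_j)=B(\xi_j-c_j\xi_j,\,c_jx)=-B(\xi_j,\,x-c_jx).$$
What remains is $L(\delta x,z)=\varphi(R)$ and $L(z,\delta x)=-\psi(R)$. Since $R$ acts trivially, $\varphi(R)=\psi(R)=B(x,\mu z)$. ∎

Let $\mathbf t$ be the basis of $E$ consisting of $\mathbf e$ in each of the $2g$ copies of $V$ and $\mathbf w_j$ in each $W_j$.

**Lemma 2.** $\det L(\mathbf t,\mathbf t)=D_1\cdots D_m$. *In particular, $L$ is nondegenerate.*

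*Proof.* Write $E=E_1\oplus\dots\oplus E_{g+m}$, where $E_k$ consists of the cocycles in $E$ that vanish on all generators not occurring in $f_k$.

Take $z\in E_k$ and $z'\in E_l$. The first sum in $\Sigma$ contributes to $L(z,z')$ only if $k<l$. All other terms of (6) contribute only if $k=l$. So $L$ is block triangular, and we need only its diagonal blocks.

The block of $c_j$ is $B(\mathbf y_j,\mathbf w_j)$, whose determinant is $D_j$.

For a handle with generators $a,b$, the second expression in (4) gives the block
$$L(z,z')=B\big(z(ab^{-1}a^{-1}),\,z'(a)\big)+B\big(z(bab^{-1}a^{-1})-z(a^{-1}),\,z'(b)\big).$$
Put $P=z(a)$ and $Q=z(b)$, and define successively
$$Q_1=Q+a^{-1}P,\qquad P_1=P-ab^{-1}Q_1,\qquad Q_2=Q_1+bP_1.$$
By the cocycle rule, the block is
$$L(z,z')=B(P_1,z'(a))+B(Q_2,z'(b)).$$
The map $(P,Q)\mapsto(P_1,Q_2)$ is a composite of three shears, so it has determinant $1$. Since $\mathbf e$ is orthonormal, the block has determinant $1$. ∎

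The three parts of this computation correspond to the results of [AMW] on the Liouville measures of fusion products, conjugacy classes and $G^{2g}$. Keeping the symmetric part of $L$ makes each of them elementary.

## 4. Proof of the theorem

First, $\mu(E)=V$. Indeed, if $x\perp\mu(E)$, then $L(\delta x,\cdot)=0$ by Lemma 1(b). Lemma 2 gives $\delta x=0$, so $x=0$.

It follows that $H^2(S;V)=0$. It also follows that $C=E+\ker\mu$, so $H^1(S;V)\to C/E=H^1(\partial S;V)$ is onto.

Choose $\mathbf s$ in $E$ with $\mu\mathbf s=\mathbf e$, and choose cocycles $\mathbf h$ representing a basis of $H$. Then $(\delta\mathbf e,\mathbf h,\mathbf s)$ is a second basis of $E$. In particular,
$$\dim H=\dim E-2d=-\chi(S)d-\sum_jr_j.$$
Let $\Delta\neq0$ be the determinant of this basis with respect to $\mathbf t$.

By Lemma 1, the matrix of $L$ in the new basis is
$$\begin{pmatrix}0&0&I_d\\0&\omega(\mathbf h,\mathbf h)&*\\-I_d&*&*\end{pmatrix}.$$
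Exchanging the outer block columns makes it block triangular. The exchange and the block $-I_d$ each contribute $(-1)^d$, so the determinant is $\det\omega(\mathbf h,\mathbf h)$. Comparing with Lemma 2, we get
$$\det\omega(\mathbf h,\mathbf h)=\Delta^2\,D_1\cdots D_m.\tag{7}$$
Thus $\omega$ is nondegenerate, and $\dim H=2n$ is even.

Lift the basis $(\mathbf v_1,\dots,\mathbf v_m)$ of $C/E$ to a list $\tilde{\mathbf v}$ in $\ker\mu$. Then $(\mathbf h,\tilde{\mathbf v})$ represents a basis of $H^1(S;V)$, and (1) gives
$$\Omega(\mathbf h,\tilde{\mathbf v})=\pm\operatorname{vol}(\delta\mathbf e,\mathbf h,\mathbf s,\tilde{\mathbf v})=\pm\Delta\operatorname{vol}(\mathbf t,\tilde{\mathbf v})=\pm\Delta\prod_j\operatorname{vol}(\mathbf v_j,\mathbf w_j).$$
The last equality holds because $\operatorname{vol}(\mathbf t,\tilde{\mathbf v})$ depends on $\tilde{\mathbf v}$ only modulo $E$.

Square this, and use (7) and then (3):
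$$\Omega(\mathbf h,\tilde{\mathbf v})^2=\det\omega(\mathbf h,\mathbf h)\prod_j\frac{\operatorname{vol}(\mathbf v_j,\mathbf w_j)^2}{D_j}=\det\omega(\mathbf h,\mathbf h)\prod_j\nu_j(\mathbf v_j)^2.$$
Finally, $\frac{\omega^n}{n!}(\mathbf h)$ is the Pfaffian of $\omega(\mathbf h,\mathbf h)$, whose square is the determinant. Hence
$$\Omega(\mathbf h,\tilde{\mathbf v})=\pm\frac{\omega^n}{n!}(\mathbf h)\prod_j\nu_j(\mathbf v_j),$$
which is the theorem. ∎

## 5. Complement: the peripheral form in coordinates

This section is not needed for the theorem. Let $G$ be a simply connected complex semisimple group of dimension $d$ and rank $r$, with fundamental characters $\sigma_1,\dots,\sigma_r$, and let $V=\mathfrak g$.

Heusener and Porti show that $\nu$ is a constant multiple of $d\sigma_1\wedge\dots\wedge d\sigma_r$, using Steinberg's section and the Quillen–Suslin theorem. They compute the constant for $\mathrm{SL}_N$. The following argument avoids both tools and gives the constant in general. It extends their computation on diagonal matrices.

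**Proposition.** *Let $H_1,\dots,H_r$ be the simple coroots. At every regular element $c\in G$,*
$$\nu=\pm\kappa\,d\sigma_1\wedge\dots\wedge d\sigma_r,\qquad \kappa^2=(-1)^{(d-r)/2}\det\big(B(H_i,H_k)\big).$$

*Proof.* Identify $T_cG$ with $\mathfrak g$ by right translation. Then $W$ is the tangent space to the conjugacy class, and both sides are $r$-forms on $\mathfrak g/W$.

For fixed $\mathbf v\in\mathfrak g^r$, formula (3) shows that $\nu(\mathbf v)^2$ is continuous on the regular set, because the same $\mathbf y$ works for all nearby $c$. Regular semisimple elements are dense, and the identity is invariant under conjugation. So we may assume that $c$ lies in the maximal torus.

Let $\varpi_k$ be the fundamental weights and $\varrho$ their sum. Let
$$A=e^{\varrho}\prod_{\alpha>0}(1-e^{-\alpha})$$
be the Weyl denominator. In (2), take $\mathbf u=\mathbf v=(H_1,\dots,H_r)$ and let $\mathbf y$ consist of root vectors. This gives
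$$\nu(\mathbf v)^2=\det\big(B(H_i,H_k)\big)\prod_{\alpha}\big(1-e^\alpha(c)\big)=\kappa^2A(c)^2.$$

It remains to show that $J=\det(d\sigma_k(H_i))$ equals $A$ on the torus. This is a classical identity [St], and we recall its proof. Both $J$ and $A$ are anti-invariant under the Weyl group. We have $\sigma_k=e^{\varpi_k}+(\text{lower weights})$ and $\varpi_k(H_i)=\delta_{ik}$. So both $J$ and $A$ have the form $e^\varrho+(\text{lower weights})$. A nonzero anti-invariant element contains a strictly dominant weight, and no such weight is lower than $\varrho$. Hence $J-A=0$. ∎

For $G=\mathrm{SL}_N(\mathbb C)$ and $B(X,Y)=-\operatorname{tr}(XY)$, the matrix $(B(H_i,H_k))$ is minus the Cartan matrix. Thus $\kappa^2=(-1)^{(N-1)(N+2)/2}N$, in agreement with [HP, §5.1].
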